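\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\newtheorem{acknowledge}[prop]{Acknowledgment}

\def\p{\partial}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\Ric{{\rm Ric}}

\begin{document}

\title{K\"ahler-Ricci Flow from a Nef Class by One Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Z. Zhang proved in \cite{zhang} that the K\"ahler-Ricci flow smooths a
positive current with bounded potential in a nef class, provided the class
moves into the K\"ahler cone. We give a shorter proof. One application of
the maximum principle bounds the potential from below and the metric from
both sides. It needs no estimate for the time derivative of the potential,
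and it also gives the convergence as $t\to0^+$.
\end{abstract}

\section{Background and Set-up}

To continue the K\"ahler-Ricci flow past a finite time singularity, as
Tian's program requires, one has to restart it from a current. Chen, Tian
and Zhang \cite{ctz} constructed such weak flows in a K\"ahler class, and
Song and Tian \cite{st} developed the theory on projective varieties. After
a surgery the class may be only nef, and Zhang \cite{zhang} showed that the
flow can still be started and is smooth for positive time. This note gives
a direct proof of his theorem. We first recall the problem.

\vspace{0.1in}

Let $X$ be a compact K\"ahler manifold of complex dimension $n$, and let
$\omega$ be a smooth closed real $(1,1)$-form whose class is nef. Given
$v\in PSH_\omega(X)\cap L^\infty(X)$, we want to solve
\begin{equation}\label{eq:krf}
\frac{\p\widetilde\omega_t}{\p t}=-\Ric(\widetilde\omega_t)
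-\widetilde\omega_t,\qquad \widetilde\omega_0=\omega_0:=\omega+\ddb v.
\end{equation}
Fix a smooth volume form $\Omega$. The form $\chi=\ddb\log\Omega$ represents
the canonical class, and the class of a solution has to be that of
$$\alpha_t=e^{-t}\omega+(1-e^{-t})\chi.$$
The hypothesis is the one in \cite{zhang}.

{\bf There is $T\in(0,\infty]$ such that $[\alpha_t]$ is a K\"ahler class
for $0<t<T$.}

\vspace{0.1in}

The weak flow is defined by the following {\bf approximation construction}.
Choose a K\"ahler form $\eta$, positive numbers $\epsilon_j$ decreasing to
$0$, and smooth functions $v_j$ decreasing pointwise to $v$, with
$\omega+\epsilon_j\eta+\ddb v_j>0$. Such a choice exists for every bounded
$\omega$-plurisubharmonic $v$, by the regularization theorem of \cite{bk}.
By \cite{tz}, the flow from a smooth K\"ahler metric exists and is smooth as
long as its class is K\"ahler. So there are smooth solutions $u_j$ on
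$X\times[0,T)$ of
\begin{equation}\label{eq:approx}
\frac{\p u_j}{\p t}=\log\frac{(\alpha_t+e^{-t}\epsilon_j\eta+\ddb u_j)^n}
{\Omega}-u_j,\qquad u_j(\cdot,0)=v_j,
\end{equation}
the form in parentheses being K\"ahler.

\begin{theorem}[Zhang]\label{th:main}
The functions $u_j$ decrease to a function $u$ with $u(\cdot,0)=v$, which is
bounded on $X\times[0,T']$ for each $T'<T$. Put
$\widetilde\omega_t=\alpha_t+\ddb u$.
\begin{enumerate}
\item[(i)] The limit $u$ is independent of $\eta$, $\epsilon_j$ and $v_j$,
and the family $\widetilde\omega_t$ depends only on the current $\omega_0$.
\item[(ii)] The convergence holds in $C^\infty_{loc}(X\times(0,T))$. For
$0<t<T$ the forms $\widetilde\omega_t$ are K\"ahler and satisfy
(\ref{eq:krf}).
\end{enumerate}
\end{theorem}

The proof in \cite{zhang} bounds $u_j$ and $\p u_j/\p t$ from above and
applies Ko\l odziej's $L^\infty$-estimate. It then moves the initial time to
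reach a K\"ahler class, bounds $\p u_j/\p t$ from below, and uses the second
and higher order estimates of \cite{ctz}. The closest later work is that of
Guedj and Zeriahi \cite[Theorem 7.1]{gz} and T\^o \cite[Theorem 5.1]{to};
see also \cite{dl}. They allow unbounded potentials with zero Lelong
numbers, which we do not consider, and they bound the potential from below
by a subsolution. For bounded potentials this approach can do without
Ko\l odziej's estimate. It still moves the initial time, and it estimates
the potential, its time derivative and its Laplacian one after another.

Here that chain is replaced by one inequality,
Proposition~\ref{prop:main}, which is proved directly from the definition of
curvature. Besides the two results just used to define $u_j$, the proof of
Theorem~\ref{th:main} quotes only the standard regularity of flows that are
uniformly equivalent to a fixed metric.

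\vspace{0.1in}

It is convenient to remove the normalization. Set
$$s=e^t-1,\qquad \varphi_j=e^tu_j+n\int_0^s\log(1+r)\,dr.$$
Then (\ref{eq:approx}) is equivalent to
\begin{equation}\label{eq:unnorm}
\frac{\p\varphi_j}{\p s}=\log\frac{g_j^n}{\Omega},\qquad
g_j=\omega+\epsilon_j\eta+s\chi+\ddb\varphi_j>0,\qquad
\varphi_j(\cdot,0)=v_j,
\end{equation}
and $\p g_j/\p s=-\Ric(g_j)$. We use the same letter for a K\"ahler form and
its metric.

Monotonicity and uniqueness follow from comparison, as in \cite{zhang}. Let
$\varphi'_k$ and $g'_k$ come from a second choice $\eta',\epsilon'_k,v'_k$.
For $\delta\geqslant0$,
\begin{equation}\label{eq:compare}
\epsilon'_k\eta'\leqslant\epsilon_j\eta
\ \text{ and }\ v'_k\leqslant v_j+\delta
\quad\Longrightarrow\quad \varphi'_k\leqslant\varphi_j+\delta.
\end{equation}
Indeed, let $\kappa>0$ and $S<e^T-1$. If $\varphi'_k-\varphi_j-\kappa s$
attained its maximum over $X\times[0,S]$ at a positive time, then
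$g'_k\leqslant g_j$ at that point. By (\ref{eq:unnorm}) its $s$-derivative
there would be at most $-\kappa$, which is impossible. So the maximum is at
$s=0$, and we let $\kappa\to0$.

Applied to a single sequence, (\ref{eq:compare}) shows that $\varphi_j$
decreases to a limit $\varphi$, possibly $-\infty$ for the moment. Now take
two sequences, and fix $j$ and $\delta>0$. The compact sets
$\{v'_k\geqslant v_j+\delta\}$ decrease with $k$ and have empty
intersection, so they are eventually empty. Thus (\ref{eq:compare}) applies
for large $k$, and $\varphi'\leqslant\varphi_j+\delta$. Hence
$\varphi'\leqslant\varphi$, and by symmetry $\varphi'=\varphi$.

Finally, any other choice of $(\omega,v,\Omega)$ for the same $\omega_0$ is
of the form $(\omega+\ddb p,\,v-p,\,e^q\Omega)$ with $p,q$ smooth. The
functions $\varphi_j-p-sq$ solve the new equations and give the same metrics
$g_j$. So (i) is proved once we know that $\varphi$ is finite.

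\section{One Estimate for Potential and Metric}

Fix $0<S<e^T-1$. We work on $X\times[0,S]$.

{\bf Note:} constants may depend on $S$ but not on $j$, and $C$ may change
from one occurrence to the next.

\vspace{0.1in}

The class $[\omega+S\chi]$ is K\"ahler, so there is a smooth function $\psi$
with
$$\theta:=S^{-1}\omega+\chi+\ddb\psi>0.$$
We subtract from $\varphi_j$ the linear path joining $v_j$ to $S\psi$:
$$w_j=\varphi_j-\Bigl(1-\frac sS\Bigr)v_j-s\psi.$$
Then $w_j(\cdot,0)=0$, and (\ref{eq:unnorm}) gives
\begin{align*}
g_j-\ddb w_j&=s\theta+\Bigl(1-\frac sS\Bigr)g_j(0)+\frac sS\,\epsilon_j\eta
\ \geqslant\ s\theta,\\
\frac{\p w_j}{\p s}&=\log\frac{g_j^n}{\theta^n}
+\log\frac{\theta^n}{\Omega}+\frac{v_j}{S}-\psi.
\end{align*}
Let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $g_j$ with respect
to $\theta$. Write $\Delta={\rm tr}_{g_j}\ddb$ and $\Box=\p/\p s-\Delta$.
The trace of the first line gives $-\Delta w_j\geqslant\sum_is/\lambda_i-n$.
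Adding the second line and using $v_j\geqslant\inf_Xv$, we find a constant
$K\geqslant0$ such that
\begin{equation}\label{eq:w}
\Box w_j\geqslant\sum_{i=1}^n\Bigl(\log\lambda_i+\frac{s}{\lambda_i}\Bigr)-K.
\end{equation}

The quantity to be estimated is the continuous function
$$\rho_j=\max_i|\log\lambda_i|.$$
At each point it is the least number for which
$e^{-\rho_j}\theta\leqslant g_j\leqslant e^{\rho_j}\theta$.

\begin{prop}\label{prop:main}
There are positive constants $A$ and $C_0$ such that, on $X\times[0,S]$ and
for all $j$,
\begin{equation}\label{eq:main}
0\leqslant s\rho_j\leqslant Aw_j+b(s),\qquad\text{where}\quad
b(s)=C_0\int_0^s(1+|\log r|)\,dr.
\end{equation}
\end{prop}

\begin{proof}
We drop the index $j$. Choose $B\geqslant0$ so that the curvature of
$\theta$ satisfies
$|R^\theta(\zeta,\bar\zeta,\xi,\bar\xi)|\leqslant
B|\zeta|_\theta^2|\xi|_\theta^2$ for all $(1,0)$-vectors $\zeta,\xi$. Set
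$$A=B+1,\qquad C_0=n(A+1)^2+AK.$$
The function $s\rho-Aw-b(s)$ is continuous and vanishes at $s=0$. If
(\ref{eq:main}) fails, this function attains its maximum at a point
$(x_0,s_0)$ with $s_0>0$.

We first replace $\rho$ by a smooth function that touches it from below.
Choose an eigenvector $\xi\in T^{1,0}_{x_0}X$ and a sign such that
$$f=\pm\log\frac{|\xi|_g^2}{|\xi|_\theta^2}$$
equals $\rho$ at $(x_0,s_0)$. Take holomorphic normal coordinates at $x_0$,
for $\theta$ if the sign is $+$ and for $g(s_0)$ if the sign is $-$. Extend
$\xi$ with constant coefficients in these coordinates, independently of $s$.
Then $f$ is smooth near $(x_0,s_0)$, and $f\leqslant\rho$ with equality at
that point. So $sf-Aw-b(s)$ has a local maximum there, relative to
$X\times[0,S]$, and
\begin{equation}\label{eq:atmax}
\Box(sf-Aw)\geqslant b'(s_0)=C_0(1+|\log s_0|)\quad\text{at }(x_0,s_0).
\end{equation}

All that follows takes place at $(x_0,s_0)$. Let $e_1,\dots,e_n$ be a
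$g$-unitary basis of eigenvectors, so that $|e_i|_\theta^2=1/\lambda_i$. Let
$h$ be either $g$ or $\theta$. In normal coordinates for $h$ one has
$R^h_{i\bar mk\bar l}=-\p_i\p_{\bar m}h_{k\bar l}$. Since $\xi$ is
holomorphic, differentiating $\log(h_{k\bar l}\xi^k\bar\xi^l)$ twice gives
$$\Delta\log|\xi|_h^2=N_h-\sum_i
\frac{R^h(e_i,\bar e_i,\xi,\bar\xi)}{|\xi|_h^2},$$
where, by the Cauchy-Schwarz inequality,
$$N_h=\sum_i\frac{|\nabla^h_{e_i}\xi|_h^2\,|\xi|_h^2
-|\langle\nabla^h_{e_i}\xi,\xi\rangle_h|^2}{|\xi|_h^4}\geqslant0.$$
For $h=g$ the curvature sum is $\Ric(g)(\xi,\bar\xi)/|\xi|_g^2$, which
equals $-\p_s\log|\xi|_g^2$ by the flow equation. So
$\Box\log|\xi|_g^2=-N_g$. For $h=\theta$ the curvature sum is at most
$B\sum_i1/\lambda_i$ in absolute value. Our extension of $\xi$ makes
$N_\theta=0$ if the sign is $+$, and $N_g=0$ if the sign is $-$. In both
cases,
\begin{equation}\label{eq:f}
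\Box f\leqslant\pm(N_\theta-N_g)+B\sum_i\frac1{\lambda_i}
\leqslant B\sum_i\frac1{\lambda_i}.
\end{equation}

Combine (\ref{eq:w}) and (\ref{eq:f}). Since
$f=\rho\leqslant\sum_i|\log\lambda_i|$ and $A-B=1$,
$$\Box(sf-Aw)=f+s\,\Box f-A\,\Box w\leqslant
\sum_i\Bigl(|\log\lambda_i|-A\log\lambda_i-\frac s{\lambda_i}\Bigr)+AK.$$
A summand with $\lambda_i\geqslant1$ is negative, because $A\geqslant1$. A
summand with $\lambda_i<1$ equals
$$(A+1)\log\frac1{\lambda_i}-\frac s{\lambda_i}
\leqslant(A+1)\log\frac{A+1}{s},$$
by the inequality $\log y\leqslant y$ for $y=s/((A+1)\lambda_i)$. Therefore
$$\Box(sf-Aw)\leqslant n(A+1)\bigl(\log(A+1)+|\log s_0|\bigr)+AK
<C_0(1+|\log s_0|).$$
This contradicts (\ref{eq:atmax}).
\end{proof}

The two outer terms of (\ref{eq:main}) give $w_j\geqslant-b(s)/A$. Also
$w_j\leqslant C$, simply because $\varphi_j\leqslant\varphi_1$ and
$v_j\geqslant\inf_Xv$. Then (\ref{eq:main}) gives $s\rho_j\leqslant C$. As
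$\inf_Xv\leqslant v_j\leqslant v_1$, we have shown that
\begin{equation}\label{eq:bounds}
|\varphi_j|\leqslant C,\qquad
e^{-C/s}\,\theta\leqslant g_j\leqslant e^{C/s}\,\theta
\qquad\text{on }X\times(0,S].
\end{equation}

For the higher derivatives we use the usual interior estimate. It is
\cite[Corollary 1.2]{sw}, applied on finitely many balls covering $X$.

\vspace{0.05in}

{\it Let $g$ be a smooth K\"ahler solution of $\p g/\p s=-\Ric(g)$ on
$X\times[a,S]$ with $N^{-1}\theta\leqslant g\leqslant N\theta$, and let
$a<a'<S$. For every $m$, the $C^m(X,\theta)$-norm of $g(s)$ is bounded for
$s\in[a',S]$ in terms of $m,N,a,a',S$ and $\theta$ only.}

\vspace{0.05in}

By (\ref{eq:bounds}), this applies to all $g_j$ for any $a>0$. So all space
derivatives of $\ddb\varphi_j$ are uniformly bounded on $X\times[a',S]$.
Since $|\varphi_j|\leqslant C$, the linear elliptic estimates for the
Laplacian of $\theta$ bound all space derivatives of $\varphi_j$. Equation
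(\ref{eq:unnorm}) then bounds the time and mixed derivatives. By the
Arzel\`a-Ascoli theorem, the monotone convergence $\varphi_j\to\varphi$
holds in $C^\infty(X\times[a',S])$.

The limit $g=\omega+s\chi+\ddb\varphi$ is K\"ahler by (\ref{eq:bounds}), and
it satisfies $\p g/\p s=-\Ric(g)$. Hence $\widetilde\omega_t=e^{-t}g$
satisfies (\ref{eq:krf}). Since $0<a'<S<e^T-1$ were arbitrary,
Theorem~\ref{th:main} is proved. \qed

\begin{remark}
Because the initial class is degenerate, the good term $\sum_i1/\lambda_i$
in (\ref{eq:w}) comes with a factor $s$. The weight in $s\rho_j$, which is
needed anyway for rough initial data, puts the same factor on the curvature
term in (\ref{eq:f}). This is why the initial time need not be moved. The
remaining loss is of order $|\log s|$, and it is integrable.
\end{remark}

\begin{remark}
The estimate also holds for the twisted flow $\p g/\p s=-\Ric(g)+\beta$,
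with $\beta$ a fixed smooth closed real $(1,1)$-form. One replaces $\chi$ by
$\chi+\beta$ throughout. The new term in (\ref{eq:f}) is at most
$|\beta(\xi,\bar\xi)|/|\xi|_g^2\leqslant C\sum_i1/\lambda_i$, so it only
increases $B$.
\end{remark}

\section{Convergence at Initial Time}

This section is not needed for Theorem~\ref{th:main}. In
\cite[Section 3]{zhang}, the limit $t\to0^+$ is studied under extra
assumptions on the measure $\omega_0^n$. Inequality (\ref{eq:main}) is valid
down to $s=0$, so we can do without them. We argue as \cite{gz} and
\cite{to} do for a K\"ahler class.

Letting $j\to\infty$ in $w_j\geqslant-b(s)/A$ gives
$\varphi\geqslant v-Cs|\log s|$ for small $s$. On the other side,
$u\leqslant u_j$, and $u_j$ is smooth up to $t=0$. So for small $t>0$ and
every $j$,
\begin{equation}\label{eq:sandwich}
v-Ct|\log t|\leqslant u(\cdot,t)\leqslant v_j+C_jt,
\end{equation}
where only $C_j$ depends on $j$. Let $t\to0^+$ and then $j\to\infty$. With
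dominated convergence and Dini's theorem, this proves the following.

\begin{prop}
As $t\to0^+$, $u(\cdot,t)\to v$ at every point and in $L^1(X)$. The
convergence is uniform if $v$ is continuous.
\end{prop}

For the wedge powers we quote two facts of pluripotential theory, due to
Bedford and Taylor and to Xing; see \cite[Chapter 4]{gzbook}. Consider
uniformly bounded plurisubharmonic functions $U_m$ and $U$ on a ball. If
$U_m$ decreases to $U$, then $U_m\to U$ locally in capacity. If $U_m\to U$
locally in capacity, then $(\ddb U_m)^k\to(\ddb U)^k$ weakly for
$1\leqslant k\leqslant n$.

On a small coordinate ball write $\alpha_t=\ddb p_t$, with $p_t$ smooth in
space and time up to the boundary. For a fixed large $M$, all
$v_j+M|z|^2$ are plurisubharmonic, so $v_j\to v$ locally in capacity. Given
$\delta>0$ and $j$, (\ref{eq:sandwich}) shows that for small $t$,
$$\{\,|p_t+u(\cdot,t)-p_0-v|>2\delta\,\}\subset\{v_j-v>\delta\}.$$
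So the uniformly bounded plurisubharmonic functions $p_t+u(\cdot,t)$ tend to
$p_0+v$ locally in capacity, and the second fact applies.

\begin{corollary}
For $k=1,\dots,n$, $\widetilde\omega_t^k\to\omega_0^k$ weakly on $X$ as
$t\to0^+$.
\end{corollary}

\begin{acknowledge}
The theorem, the construction and the idea of the uniqueness argument are
from \cite{zhang}. The ingredients of Proposition~\ref{prop:main} also have
known sources. The path subtracted from $\varphi_j$, with its $s\log s$
correction, is modeled on the subsolution of \cite[Lemma 2.9]{gz}. Weighting
a second order quantity by time is a device used in \cite{st} and
\cite[Section 4]{gz}. The two signs in (\ref{eq:f}) are eigenvalue versions
of the Aubin-Yau inequality \cite{yau} and of the Chern-Lu inequality, whose
parabolic form is in \cite{st-schwarz}. Controlling a metric and its inverse
together goes back to Donaldson \cite{don}, and testing on a suitably
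extended eigenvector to Hamilton \cite{ham}. Bounds of the shape
(\ref{eq:bounds}) are familiar too; see for example \cite[Theorem D]{dgl}.
What this note adds is the observation that these ingredients fit into one
test function, which requires no earlier estimate.
\end{acknowledge}

\begin{thebibliography}{99}

\bibitem{bk} Z. B\l ocki and S. Ko\l odziej, On regularization of
plurisubharmonic functions on manifolds. Proc. Amer. Math. Soc. 135 (2007),
2089--2093.

\bibitem{ctz} X. X. Chen, G. Tian and Z. Zhang, On the weak K\"ahler-Ricci
flow. Trans. Amer. Math. Soc. 363 (2011), 2849--2863.

\bibitem{dgl} E. Di Nezza, V. Guedj and C. H. Lu, Geometric smoothing by the
K\"ahler-Ricci flow. arXiv:2607.08325.

\bibitem{dl} E. Di Nezza and C. H. Lu, Uniqueness and short time regularity
of the weak K\"ahler-Ricci flow. Adv. Math. 305 (2017), 953--993.

\bibitem{don} S. K. Donaldson, Anti self-dual Yang-Mills connections over
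complex algebraic surfaces and stable vector bundles. Proc. London Math.
Soc. 50 (1985), 1--26.

\bibitem{gz} V. Guedj and A. Zeriahi, Regularizing properties of the twisted
K\"ahler-Ricci flow. J. Reine Angew. Math. 729 (2017), 275--304. Numbering
as in arXiv:1306.4089.

\bibitem{gzbook} V. Guedj and A. Zeriahi, Degenerate complex Monge-Amp\`ere
equations. EMS Tracts in Mathematics 26, 2017.

\bibitem{ham} R. S. Hamilton, Three-manifolds with positive Ricci curvature.
J. Differential Geom. 17 (1982), 255--306.

\bibitem{sw} M. Sherman and B. Weinkove, Interior derivative estimates for
the K\"ahler-Ricci flow. Pacific J. Math. 257 (2012), 491--501. Numbering as
in arXiv:1107.1853.

\bibitem{st-schwarz} J. Song and G. Tian, The K\"ahler-Ricci flow on
surfaces of positive Kodaira dimension. Invent. Math. 170 (2007), 609--653.

\bibitem{st} J. Song and G. Tian, The K\"ahler-Ricci flow through
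singularities. Invent. Math. 207 (2017), 519--595.

\bibitem{tz} G. Tian and Z. Zhang, On the K\"ahler-Ricci flow on projective
manifolds of general type. Chinese Ann. Math. Ser. B 27 (2006), 179--192.

\bibitem{to} T. D. T\^o, Regularizing properties of complex Monge-Amp\`ere
flows. J. Funct. Anal. 272 (2017), 2058--2091. Numbering as in
arXiv:1604.06261.

\bibitem{yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge-Amp\`ere equation, I. Comm. Pure Appl. Math.
31 (1978), 339--411.

\bibitem{zhang} Z. Zhang, K\"ahler-Ricci flow with degenerate initial class.
arXiv:0909.5446.

\end{thebibliography}

\end{document}
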